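\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}(\mathbb{D})}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Counting the periodic orbits of a planar flow with a finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gra\c{c}a and Zhong proved that the number of periodic orbits of a structurally stable $C^1$ vector field on the unit disk can be computed from the field, and that the orbits can be drawn with any prescribed precision. We give a short proof. The algorithm applies three semi-decidable tests to small disks, waits until the disks that have passed cover the phase space, and counts connected components. It computes no cross-sections, return maps or linearizing coordinates, and structural stability is needed only to show that it halts.
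\end{abstract}

\section{Introduction}

The second part of Hilbert's 16th problem concerns the number and arrangement of the limit cycles of a planar system
\begin{equation}\label{eq:ode}
x'=f(x)
\end{equation}
whose right-hand side is a polynomial of a given degree. Its history is told in \cite{Ily02}, and a proof that the number is bounded for each degree was recently announced in \cite{OAI26}. Gra\c{c}a and Zhong \cite{GZ22} studied the algorithmic side of the question.\bigskip

\textbf{Problem.} Can an algorithm that is given $f$ count the periodic orbits of (\ref{eq:ode}) and draw them?\bigskip

Their answer consists of three theorems, whose lettering we keep. Let $\D$ be the closed unit disk, let $\X$ be the space of $C^1$ vector fields on $\D$ that point strictly inwards along $\partial\D$, and let $SS_2\subseteq\X$ be the set of structurally stable fields.\bigskip

\textbf{Theorem A.} The number of periodic orbits of a polynomial vector field, whether counted in $\D$ or in $\R^2$, is not computable from the field. This remains true on a sequence of polynomial fields $p_1,p_2,\ldots$ with $\|p_n-p_m\|\ge1$ for $n\neq m$.\bigskip

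\textbf{Theorem B.} There is an algorithm which, given any $f\in SS_2$ and $k\in\mathbb{N}$, outputs the exact number of periodic orbits of (\ref{eq:ode}) and, for each of them, a finite union of rational disks at Hausdorff distance at most $2^{-k}$ from it.\bigskip

\textbf{Theorem C.} The sequence in Theorem A can be chosen so that it has no computable sharp upper bound on the number of periodic orbits in terms of the degree.\bigskip

Nearly all of the work in \cite{GZ22} goes into Theorem B. There the non-wandering set is approximated by simulating the flow on a grid, with a computable Hartman--Grobman theorem to carry orbits past the saddles. The approximations are shown to become annuli, and each annulus is given a cross-section. The Poincar\'e maps and their derivatives are then computed, and their fixed points are counted by a separate algorithm. The purpose of this paper is to prove Theorem B without any of these steps. We also obtain slightly more: our algorithm reports which orbits attract and which repel, and its output is correct for every $f\in\X$ on which it halts.

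Some of the ingredients have well-known sources. Excluding recurrence by trapping regions is Conley's idea \cite{Con78}; see \cite{KMV05,RS23} for effective versions. That contraction on a connected set forces a unique periodic orbit goes back to Borg \cite{Bor60}. Computer verification of structurally stable planar phase portraits was developed by Guckenheimer \cite{Guc95}. The use of both time directions, and the vocabulary of colors, are taken from \cite{GZ22}, although the colors mean something else here. Our contribution is the choice of tests on single disks, which reduces the whole computation to a search for a finite cover.

The paper is arranged as follows. Sections \ref{sec:comp} and \ref{sec:ss} collect what we need about computability and planar flows. For completeness, Section \ref{sec:AC} proves Theorems A and C by a small variation on the construction in \cite{GZ22}. Section \ref{sec:outline} presents the algorithm for Theorem B, and Sections \ref{sec:U}--\ref{sec:final} prove that it works. No result of \cite{GZ22} is used.

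\section{Computability over the reals}\label{sec:comp}

We work in the standard model of computable analysis \cite{Wei00}, as does \cite{GZ22}. A field $f\in\X$ is given by a \emph{name}: a sequence of polynomial fields $P_l$ with rational coefficients such that $\|f-P_l\|\le2^{-l}$ and $\|Df-DP_l\|\le2^{-l}$ on $\D$. The algorithms below read such a name, and they are uniform in $f$ and in all discrete parameters.

\medskip
\textbf{The flow.} So that backward orbits always exist, we extend $f$ to the plane by $f(x)=f(x/\|x\|)$ for $\|x\|>1$. The functions $\dv f$ and $\det Df$ are extended by the same rule, only so that they are defined everywhere. Radial projection onto $\D$ is $1$-Lipschitz, so $P_0$ yields a rational $M$ that is both a bound and a Lipschitz constant for the extended field. Its flow $\phi_t$ is therefore defined for all $t\in\R$. The flow is computable, since the $n$th Picard iterate differs from $\phi_t(x)$ by at most $(M|t|)^{n+1}/(n+1)!$. Hence
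\[
I_t(x)=\int_0^t\dv f(\phi_s(x))\,ds\qquad(t\in\R)
\]
is computable too. It satisfies $I_{s+t}(x)=I_s(x)+I_t(\phi_s(x))$.

Wherever $\|x\|\ge1$, the norm has negative derivative along orbits. So $\D$ is forward invariant, and all equilibria and periodic orbits lie in its interior.

\medskip
\textbf{Open sets.} A \emph{rational disk} is a closed disk $D$ with rational center and positive rational radius; $D^\circ$ denotes its interior. A set is \emph{r.e.\ open} if it is the union of the interiors of a list of rational disks produced by an algorithm. A condition is \emph{semi-decidable} if some algorithm halts exactly when it holds. We use two standard facts.

\begin{itemize}
\item[(E1)] R.e.\ open sets are closed under finite intersections, unions of computable sequences, and preimages under computable maps. In particular, a strict inequality between computable functions defines an r.e.\ open set.
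\item[(E2)] Let $K$ be a finite union of rational disks or the boundary of a rational disk, and let $V$ be r.e.\ open. Then $K\subseteq V$ is semi-decidable.
\end{itemize}
For (E2), note that by compactness $K\subseteq V$ holds exactly when finitely many of the open disks listed for $V$ cover $K$. For a given finite list this is decidable, for instance by Tarski's procedure \cite{Tar51}.

\section{Structural stability}\label{sec:ss}

\subsection{Classical theory}

A field $f\in\X$ is \emph{structurally stable} if, for every $g$ sufficiently $C^1$-close to $f$, some homeomorphism of $\D$ carries the oriented orbits of $f$ to those of $g$. A \emph{critical element} is an equilibrium or a (nonconstant) periodic orbit. We write $\Gamma$ for the union of the critical elements.

An equilibrium is \emph{hyperbolic} if $Df$ has no eigenvalue on the imaginary axis there. It is then either a saddle, where $\det Df<0$, or a sink or source, where $\dv f\ne0$. For a periodic orbit $\gamma$ of period $\tau$, put
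\[
\lambda(\gamma)=I_\tau(x)/\tau,
\]
which does not depend on the point $x\in\gamma$. The orbit is \emph{attracting} if $\lambda(\gamma)<0$, \emph{repelling} if $\lambda(\gamma)>0$, and \emph{hyperbolic} in either case. An \emph{attractor} is a sink or an attracting periodic orbit. A \emph{repeller} is a source or a repelling periodic orbit. The \emph{basin} $W(A)$ of an attractor $A$ is the set of $x$ with $d(\phi_t(x),A)\to0$ as $t\to+\infty$. The basin of a repeller is defined with $t\to-\infty$.

We need the following four textbook results; see \cite[Chapters 2--4]{Per01} and \cite[Section 7.3]{Tes12}. The last three hold for every $f\in\X$.

\begin{theorem}[Andronov--Pontryagin, Peixoto \cite{Pei59}]\label{th:peixoto}
A field $f\in SS_2$ has finitely many critical elements, and all of them are hyperbolic. No nonconstant orbit converges to saddles, equal or distinct, in both time directions.
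\end{theorem}

\begin{theorem}[Poincar\'e--Bendixson]\label{th:pb}
Let $L$ be the limit set of a forward or backward half-orbit contained in $\D$, and suppose that $L$ contains only finitely many equilibria. Then $L$ is an equilibrium, or $L$ is a periodic orbit, or $L$ contains a nonconstant orbit that converges to equilibria of $L$ in both time directions.
\end{theorem}

\begin{proposition}\label{pr:basin}
Every attractor $A$ is asymptotically stable. Thus $W(A)$ is open and invariant, and if $K\subseteq W(A)$ is compact and $V\supseteq A$ is open, then $\phi_t(K)\subseteq V$ for all large $t$. The same holds for repellers with time reversed.
\end{proposition}

\begin{proposition}[Bendixson, Poincar\'e]\label{pr:nocycle}
A disk $D\subseteq\D$ contains no periodic orbit if $\dv f$ has no zero on $D$, or if $\det Df<0$ on $D$.
\end{proposition}

In the second case of Proposition \ref{pr:nocycle}, every equilibrium in $D$ has index $-1$, whereas the indices of the equilibria enclosed by a periodic orbit add up to $1$. We also note that distinct attractors have disjoint basins, as do distinct repellers, and that $A$ is the only critical element meeting $W(A)$.

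\subsection{Two consequences}

\begin{lemma}\label{le:basins}
Let $f\in SS_2$. If the whole orbit of $x$ lies in $\D$, and $x$ is in the basin of no attractor or repeller, then $x$ is a saddle.
\end{lemma}

\begin{proof}
Basins are open and invariant, so the closure of the orbit meets none of them. The only critical elements in $\alpha(x)$ and $\omega(x)$ are therefore saddles. By Theorems \ref{th:peixoto} and \ref{th:pb}, each of these limit sets is a single saddle. By Theorem \ref{th:peixoto} again, the orbit is constant.
\end{proof}

\begin{lemma}\label{le:mean}
Let $f\in\X$. If $\phi_t(x)$ approaches a periodic orbit $\gamma$ as $t\to+\infty$, then $I_t(x)/t\to\lambda(\gamma)$. The same holds for $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $\tau$ be the period of $\gamma$. The function $I_\tau$ is continuous and equals $\tau\lambda(\gamma)$ on $\gamma$, so $I_\tau(\phi_{j\tau}(x))\to\tau\lambda(\gamma)$ as $j\to\infty$. Up to a bounded error, $I_t(x)$ is the sum of the first $\lfloor t/\tau\rfloor$ terms of this sequence. For $t\to-\infty$, reverse time.
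\end{proof}

\section{Proof of Theorems A and C}\label{sec:AC}

Let $e(1),e(2),\ldots$ be a computable enumeration, without repetitions, of the halting set $H\subseteq\{1,2,\ldots\}$. Put $a_j=2^{-s}$ if $e(s)=j$, and $a_j=0$ if $j\notin H$. Inspecting $e(1),\ldots,e(l)$ determines $a_j$ to within $2^{-l}$. So the polynomial fields
\[
p_n(x,y)=n\,(-y,x)-(x,y)\prod_{j=1}^n(x^2+y^2-a_j)
\]
form a computable sequence. The second component of $p_n(1,0)$ is $n$, so these fields are at mutual distance at least $1$ in the supremum norm, on $\D$ or on $\R^2$.

In polar coordinates $\theta'=n$ and $r'=-r\prod_{j\le n}(r^2-a_j)$. The periodic orbits of $p_n$ are thus the circles $r^2=a_j$ with $j\le n$ and $j\in H$. These circles are distinct and lie in $\D$, so their number is $N(n)=|H\cap\{1,\ldots,n\}|$. Since $H$ is undecidable, $N$ is not computable. This proves Theorem A.

The \emph{sharp upper bound} in degree $d$ is the largest number of periodic orbits of a member of the sequence of degree at most $d$. Since $p_n$ has degree $2n+1$ and $N$ is nondecreasing, the sharp upper bound in degree $2n+1$ is $N(n)$. This proves Theorem C.

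\section{Proof of Theorem B: the algorithm}\label{sec:outline}

Theorem B rests on the following local statement.

\begin{theorem}\label{th:colors}
There are three properties of a rational disk, called \emph{white}, \emph{blue} and \emph{red}, which are semi-decidable from $f\in\X$ and satisfy the following.
\begin{enumerate}
\item[(i)] A white disk meets no periodic orbit.
\item[(ii)] A blue disk lies in the basin of an attracting periodic orbit and meets that orbit. A red disk lies in the basin of a repelling periodic orbit and meets that orbit.
\item[(iii)] If $f\in SS_2$ and $x\in\D$, then every sufficiently small rational disk with $x$ in its interior has one of the three colors.
\end{enumerate}
\end{theorem}

On input $(f,k)$, the algorithm runs as follows.
\begin{enumerate}
\item Run the three tests in parallel on all rational disks of diameter at most $2^{-k}$. List each disk that passes a test, together with its color.
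\item Stop as soon as the interiors of the listed disks cover $\D$.
\item Output the connected components of the union of the listed blue disks, the connected components of the union of the listed red disks, and the total number of these components.
\end{enumerate}
Step 3 is a computation on a finite graph, since one can decide whether two rational disks intersect.

The main obstacle in \cite{GZ22} is that orbits can linger near a saddle for an arbitrarily long time. Here no uniform time bound is needed, because each point is tested with its own time and in its own time direction. A point on a stable separatrix, for example, is handled in backward time. The saddle itself is handled by surrounding it with a circle that no periodic orbit crosses.

\section{Recognizing non-critical points}\label{sec:U}

Let $U$ be the set of $x\in\R^2$ for which there is a rational $t$, of either sign, such that
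\begin{enumerate}
\item[(a)] $\|\phi_t(x)\|>1$, or
\item[(b)] for some finite union $V$ of interiors of rational disks,
\[
\phi_t(\overline V)\subseteq V,\qquad \phi_t(x)\in V,\qquad x\notin\overline V.
\]
\end{enumerate}

\begin{lemma}\label{le:U}
For every $f\in\X$, the set $U$ is r.e.\ open and disjoint from $\Gamma$. If $f\in SS_2$, then $U=\R^2\setminus\Gamma$.
\end{lemma}

\begin{proof}
By (E1) and (E2) we can list the pairs $(t,V)$ with $\overline V\subseteq\phi_t^{-1}(V)$. The set $U$ is the union of the corresponding sets $\phi_t^{-1}(V)\setminus\overline V$ and of the sets $\phi_t^{-1}(\R^2\setminus\D)$ with $t$ rational. So it is r.e.\ open.

Let $x\in\Gamma$. Its orbit lies in $\D$, so (a) fails. If (b) held, then $\phi_{nt}(x)\in V$ for all $n\ge1$. But $\phi_t$ fixes $x$ or acts as a rotation on the periodic orbit of $x$, so these points come arbitrarily close to $x$. This contradicts $x\notin\overline V$.

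Now let $f\in SS_2$ and $x\notin\Gamma$. By Lemma \ref{le:basins}, either (a) holds, or $x\in W(A)\setminus A$ for an attractor or repeller $A$. In the latter case, cover $A$ by the interiors of finitely many rational disks contained in the open set $W(A)\setminus\{x\}$, and let $V$ be the union of these interiors. Proposition \ref{pr:basin}, applied to $K=\overline V\cup\{x\}$, gives (b).
\end{proof}

\section{Coloring the disks}\label{sec:colors}

\begin{definition}
A rational disk $D$ is
\begin{itemize}
\item \emph{white} if $D\subseteq U$, or if $D\subseteq\D$, $\partial D\subseteq U$, and one of the conditions $\dv f\neq0$, $\det Df<0$ holds throughout $D$;
\item \emph{blue} if $D\subseteq\D$, $f$ has no zero on $D$, and for every $x\in D$ there is a rational $t>0$ with
\begin{equation}\label{eq:return}
\phi_t(x)\in D^\circ\quad\text{and}\quad I_t(x)<-1;
\end{equation}
\item \emph{red} if it satisfies the conditions for blue with $t<0$ in place of $t>0$.
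\end{itemize}
\end{definition}

By Liouville's formula, (\ref{eq:return}) says that $x$ returns to $D^\circ$ and that area near $x$ has shrunk on the way by a factor greater than $e$. The return need not be the first one.

\medskip
\begin{proof}[Proof of Theorem \ref{th:colors}]
The inclusion $D\subseteq\D$ is decidable. Every other requirement says that $D$ or $\partial D$ lies in an r.e.\ open set, by (E1) and Lemma \ref{le:U}. So the three colors are semi-decidable by (E2).

(i) No periodic orbit meets $U$, which settles the case $D\subseteq U$. In the other case, a periodic orbit meeting $D$ cannot cross $\partial D$, so it lies in $D$. Proposition \ref{pr:nocycle} excludes this.

(ii) Let $D$ be blue. Condition (\ref{eq:return}) is open in $x$ and $D$ is compact, so there is a $T$ such that $t$ can always be chosen in $(0,T]$. Starting from any $x\in D$ and applying (\ref{eq:return}) repeatedly, we get times $0=t_0<t_1<\cdots$ with
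\[
t_{n+1}-t_n\le T,\qquad\phi_{t_n}(x)\in D,\qquad I_{t_n}(x)\le-n.
\]
Since $\dv f$ is bounded, $t_n\to\infty$. The forward orbit of $x$ therefore stays in the compact set $\bigcup_{0\le s\le T}\phi_s(D)$, which contains no equilibrium because $D$ contains none. By Theorem \ref{th:pb}, $\omega(x)$ is a periodic orbit $\gamma$. It meets $D$, because $\phi_{t_n}(x)\in D$ for all $n$. It is attracting, because Lemma \ref{le:mean} gives
\[
\lambda(\gamma)=\lim_{n\to\infty}\frac{I_{t_n}(x)}{t_n}\le-\frac1T.
\]
Thus $D$ is covered by the basins of attracting periodic orbits that meet $D$. These basins are open and pairwise disjoint, and $D$ is connected, so one of them contains $D$.

For a red disk, reverse time. The backward orbit of $x\in D$ stays in $\D$, as Theorem \ref{th:pb} requires, because it returns to $D\subseteq\D$ at times tending to $-\infty$ and $\D$ is forward invariant.

(iii) Let $D$ be a sufficiently small rational disk with $x\in D^\circ$. Recall that $U=\R^2\setminus\Gamma$. If $x\notin\Gamma$, then $D\subseteq U$, so $D$ is white.

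If $x$ is an equilibrium, then it is an isolated point of $\Gamma$ and an interior point of $\D$. Hence $\partial D\subseteq U$ and $D\subseteq\D$. By hyperbolicity, $\dv f\ne0$ or $\det Df<0$ at $x$, and the same condition then holds throughout $D$. So $D$ is white.

If $x$ lies on an attracting periodic orbit $\gamma$, then $D\subseteq W(\gamma)\cap\D$, so $f$ has no zero on $D$. Each $y\in D$ has $\omega(y)=\gamma\ni x$, so $\phi_t(y)\in D^\circ$ for arbitrarily large rational $t$. Also $I_t(y)\to-\infty$ by Lemma \ref{le:mean}. So $D$ is blue. In the same way, $D$ is red if $x$ lies on a repelling periodic orbit. By Theorem \ref{th:peixoto} there are no other cases.
\end{proof}

\section{Proof of Theorem B: the count}\label{sec:final}

If $f\in SS_2$, then by Theorem \ref{th:colors}(iii) the interiors of the colored disks of diameter at most $2^{-k}$ cover $\D$. Finitely many of them already do, so the algorithm halts.

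Now suppose that the algorithm halts on some $f\in\X$, and consider only the listed disks. A periodic orbit meets no white disk, by (i). By (ii), it is attracting if it meets a blue disk and repelling if it meets a red one. It is therefore covered by disks of a single color. Being connected, it lies in exactly one output component of that color, and in none of the other color.

Conversely, let $C$ be an output component, say a blue one. Two blue disks that intersect lie in the same basin, since distinct attractors have disjoint basins. By (ii), all the disks forming $C$ therefore lie in the basin of one attracting periodic orbit $\gamma$, and each of them meets $\gamma$. It follows that $\gamma\subseteq C$, that $C$ contains no other periodic orbit, and that every point of $C$ is within $2^{-k}$ of $\gamma$.

Inclusion is thus a bijection between the periodic orbits and the output components, and each component is at Hausdorff distance at most $2^{-k}$ from its orbit. This proves Theorem B.\ \rule{0.5em}{0.5em}

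\begin{remark}\rm
Two components of the same color, obtained for different values of $k$, depict the same orbit exactly when they intersect. So each orbit can be followed individually as the precision increases.
\end{remark}

\begin{remark}\rm
For $f\in SS_2$ the set $\Gamma$ is the non-wandering set, whose computability is also proved in \cite{GZ22}. The same search gives this. Call a rational disk $D\subseteq\D$ \emph{green} if $\partial D\subseteq U$ and $f$ has nonzero winding number along $\partial D$. This is semi-decidable, since the winding number of a nowhere vanishing map can be read from a fine enough polygonal approximation. A green disk contains an equilibrium, and all small rational disks around a hyperbolic equilibrium are green, because its index is $\pm1$. So we can find a finite cover of $\D$ by disks of diameter at most $2^{-k}$, each of which lies in $U$ or is blue, red or green. The union of the blue, red and green ones is at Hausdorff distance at most $2^{-k}$ from $\Gamma$.
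\end{remark}

\section{Conclusion}

The periodic orbits of a structurally stable field on the disk can be counted and drawn by searching for one finite cover. Compactness makes the search stop, and connectedness makes the count exact. The cover also serves as a certificate, whose validity does not depend on knowing that the field is structurally stable.

The argument gives no bound on the running time, and it does not address the complexity question raised in \cite{GZ22}. It would be interesting to bound the number of disks and the test times in terms of a quantitative measure of structural stability.

\end{document}
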